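# Asymptotic Efficiency of Self-Organizing State-Space Models with Artificial Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static parameter of a state-space model can be estimated by letting it perform a random walk with shrinking steps and running a bootstrap particle filter on the enlarged state. Chen, Gerber, Andrieu and Douc proved that the exact filter of such a self-organizing model is consistent. They left open how much statistical efficiency is lost and how many particles are needed.

We show that, for strongly mixing models, no efficiency need be lost. With Gaussian steps of size $t^{-\alpha}$, $1/2<\alpha<1$, the average of the particle means over one pass through $T$ observations equals the global maximum likelihood estimator up to $o_{\mathbb P}(T^{-1/2})$. For a well-specified model $T^{3/4+\varepsilon}$ particles suffice. This exponent does not depend on the dimension, on the number of modes or on the initialization. The same run estimates the Fisher information. We also prove a Bernstein–von Mises theorem for the filter and, without any mixing assumption, a polynomial rate of global convergence for iterated filtering.

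## 1 Introduction

### 1.1 State-space models

A state-space model (SSM) explains an observed series $(Y_t)$ by a hidden Markov chain on a space $\mathsf X$:
$$X_0\sim\chi,\qquad X_t\mid X_{t-1}\sim M_{t,\theta}(X_{t-1},\mathrm dx),\qquad Y_t\mid X_t\sim f_{t,\theta}(y|X_t)\,\mathrm dy .\tag{1}$$
We write $L_t(\theta)$ for the likelihood of $Y_{1:t}$ and $\bar p_{t,\theta}$ for the law of $X_t$ given $Y_{1:t}$. Estimating $\theta\in\Theta\subset\mathbb R^d$ is hard because $L_t$ is intractable and may have several modes. Often the hidden chain can only be simulated. Kantas et al. (2015) survey the available methods.

### 1.2 Self-organizing state-space models with artificial dynamics

One of the simplest methods treats $\theta$ as a slowly moving part of the state (Kitagawa, 1998; Liu and West, 2001). Fix $\alpha\in(0,1)$ and a positive definite matrix $\Sigma$, and let $h_t=t^{-\alpha}$.

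> **Algorithm 1.** Let $\pi_0^N=\pi_0$ be the product of any distribution on $\Theta$ with $\chi$. For $t=1,\dots,T$:
>
> 1. Independently for $i=1,\dots,N_t$, draw $(\theta,x)$ from $\pi^N_{t-1}$, then $\theta_t^i\sim\mathrm{TN}_\Theta(\theta,h_t^2\Sigma)$ and $X_t^i\sim M_{t,\theta_t^i}(x,\cdot)$.
> 2. Let $\pi_t^N$ give $(\theta_t^i,X_t^i)$ a mass proportional to $f_{t,\theta_t^i}(Y_t|X_t^i)$.
> 3. Let $\hat\theta^N_t$ and $\hat C_t^N$ be the mean and covariance of $\theta$ under $\pi_t^N$.
>
> Return $\bar\theta^N_T=T^{-1}\sum_{t\le T}\hat\theta_t^N$ and $\hat{\mathcal I}_T=h_T^2(\hat C_T^N)^{-1}\Sigma(\hat C_T^N)^{-1}$.

We write $\pi_t$ for the exact filter that $\pi^N_t$ approximates, and $\hat\theta_t$ for the mean of $\theta$ under $\pi_t$. When the same data set is processed repeatedly, Algorithm 1 is the iterated filtering method of Ionides et al. (2015).

Chen et al. (2024) proved consistency of the exact filter when $h_t=o(1/t)$, and for slower schedules when occasional Student-t steps are inserted. Their particle error bounds have the form $C_t/\sqrt N+\epsilon_t$, with neither sequence quantified. They expect the artificial dynamics to cost statistical efficiency, and leave the size of that cost open. For independent data, Gerber and Douc (2022) had proposed averaging the particle means. They observed numerically the rate $t^{-\alpha/2}$ before averaging and, in several examples, the rate $t^{-1/2}$ after it.

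### 1.3 Contributions of the paper

Our main result, Theorem 3, is that $\bar\theta^N_T$ is asymptotically equivalent to the maximum likelihood estimator (MLE). It concerns the output of the algorithm, with an explicit number of particles, and it allows misspecified models. Theorem 1 gives the Gaussian shape of the exact filter and its rate of convergence. Theorem 2 quantifies the particle error. Theorem 4 gives a rate for iterated filtering.

To our knowledge these are the first such results for this family of algorithms. The closest guarantees for other online methods are of a different kind.

- Recursive particle maximum likelihood needs derivatives of the model densities, and is only known to approach stationary points of the likelihood (Tadić and Doucet, 2021).
- Gerber and Heine (2021) obtain global convergence at a nearly optimal rate for independent data, at a cost exponential in $d$.
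- The nested filters of Crisan and Míguez (2018) converge at a fixed time as the particle numbers grow.

Time-uniform bounds for particle filters (Del Moral, 2004; Whiteley, 2013; Del Moral and Gerber, 2026) rest on minorization conditions whose constants degenerate as $h_t\to0$.

The proof has two parts. First, over windows slightly longer than $1/h_t$, the self-organizing model factorizes into a Kalman filter for $\theta$ and the filter of (1) at the target parameter. Second, the probability that the particles lose track of the filter is bounded by a third moment of the ratio of smoothing to filtering densities. We control that moment by an explicit Gaussian calculation.

Several tools are borrowed: the forgetting of smoothed scores (Douc et al., 2004), martingale approximation (Gordin, 1969), the martingales of unnormalized particle measures (Del Moral, 2004) and the averaging identity of Polyak and Juditsky (1992). Our truncation of large density ratios adapts an idea of Chatterjee and Diaconis (2018) for importance sampling.

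### 1.4 Set-up, notation and outline of the paper

The set $\Theta$ is compact and convex with nonempty interior, and $\mathsf X$ is Polish. The kernels and densities in (1) are periodic in $t$, with period $\tau\ge1$. The law $\mathrm{TN}_\Theta(\theta,C)$ is $\mathcal N(\theta,C)$ conditioned on $\Theta$. Convergence in law, written $\Rightarrow$, and the symbols $O_{\mathbb P},o_{\mathbb P}$ refer jointly to the data and the simulations.

Section 2 treats online inference, Section 3 treats iterated filtering, and Section 4 concludes. The proofs are in Appendices A–C.

## 2 Online state and parameter inference in SSMs

### 2.1 Learning task and assumptions

**A1.** We have $M_{t,\theta}(x,\mathrm dx')=m_{t,\theta}(x'|x)R_t(x,\mathrm dx')$, with $m_{t,\theta}>0$ and Markov kernels $R_t$ that do not depend on $\theta$. For a constant $C$ and all arguments:

- (a) $R_1(x,\cdot)$ does not depend on $x$, and $C^{-1}\le m_{1,\theta}\le C$;
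- (b) $0<f_{t,\theta}(y|x)\le Cf_{t,\theta'}(y|x')$;
- (c) $\theta\mapsto\log\{m_{t,\theta}(x'|x)f_{t,\theta}(y|x')\}$ is $C^3$, with derivatives of orders one to three bounded by $C$.

**A2.** The law of $(Y_t)_{t\in\mathbb Z}$ is invariant under the shift by $\tau$. For some $q<1$ and $C<\infty$, every event $E$ determined by $(Y_j)_{j\ge s+k}$ satisfies $|\mathbb P(E\mid Y_j,\,j\le s)-\mathbb P(E)|\le Cq^k$.

A1 is a strong mixing condition. It holds, for instance, for a finite or compact state space with a smooth positive transition density and Student-t observation noise whose location and scale are smooth in $(\theta,x)$. The algorithm never evaluates $m_{t,\theta}$ or any derivative.

Under A1–A2 there is a $C^2$ function $l$ such that $t^{-1}\log\{L_t(\theta)/L_t(\theta')\}\to l(\theta)-l(\theta')$ almost surely.

**A3.** The function $l$ has a unique global maximizer $\theta_\star$, which is interior to $\Theta$, and $\mathcal I=-\nabla^2l(\theta_\star)$ is positive definite.

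Let $\mathcal J=\lim_t t^{-1}\mathrm{Var}(\nabla\log L_t(\theta_\star))$. We call the model *well specified* if the data come from its stationary version at $\theta_\star$. In that case $\mathcal J=\mathcal I$. Lemma A.2 proves these facts about $l$ and $\mathcal J$.

Let $\theta^{\rm ML}_T$ be a global maximizer of $L_T$. Define the positive definite matrix $S$ and the matrix $\Upsilon$ by
$$S\mathcal IS=\Sigma,\qquad S\mathcal I\Upsilon+\Upsilon\mathcal IS=S\mathcal JS .$$

### 2.2 Main results

**Theorem 1.** *Assume A1–A3. There are random vectors $\mu_t$ and deterministic matrices $P_t$ with $P_t/h_t\to S$ and $h_t^{-1/2}\mu_t\Rightarrow\mathcal N(0,\Upsilon)$ such that, almost surely, for every $\varepsilon>0$,*
$$\big\|\pi_t-\mathcal N(\theta_\star+\mu_t,P_t)\otimes\bar p_{t,\theta_\star}\big\|_{\rm TV}=O(t^{-\alpha/2+\varepsilon}),\qquad \hat\theta_t=\theta_\star+\mu_t+O(t^{-\alpha+\varepsilon}),$$
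$$\frac1T\sum_{t\le T}\hat\theta_t=\theta_T^{\rm ML}+O\big(T^{-\alpha+\varepsilon}+T^{\alpha/2-1+\varepsilon}\big).$$

For the particle filter, the numbers $N_1,\dots,N_T$ are deterministic and may depend on $T$. For an exponent $\beta$ we require
$$N_\circ:=\min_{t\le T}N_t/t^{\beta}\longrightarrow\infty\qquad\text{as }T\to\infty .\tag{2}$$
A constant number $N$ of particles satisfies (2) when $N/T^\beta\to\infty$. Put $\underline N=\min_{T/2\le t\le T}N_t$ and
$$\rho=\max\{1,\ \text{largest eigenvalue of }\mathcal I^{-1}\mathcal J\},\qquad \beta_\star=\alpha+\tfrac12\rho(1-\alpha).$$

**Theorem 2.** *Assume A1–A3, and (2) for some $\beta>\beta_\star$. For every $\varepsilon>0$ and every bounded measurable function $\varphi$ on $\mathsf X$,*
$$|\hat\theta^N_T-\hat\theta_T|=O_{\mathbb P}\big(T^\varepsilon(\underline N^{-1/2}+T^{-\alpha})\big),$$
$$|\pi_T^N(\varphi)-\bar p_{T,\theta_\star}(\varphi)|=O_{\mathbb P}\big(T^\varepsilon(\underline N^{-1/2}+T^{-\alpha/2})\big).$$
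*Moreover $T^{\alpha/2}(\hat\theta_T^N-\theta_\star)\Rightarrow\mathcal N(0,\Upsilon)$, and $\hat{\mathcal I}_T\to\mathcal I$ in probability.*

**Theorem 3.** *Assume A1–A3, $1/2<\alpha<1$, and (2) for some $\beta>\beta_\star$. Then*
$$\bar\theta_T^N=\theta_T^{\rm ML}+o_{\mathbb P}(T^{-1/2}),\qquad \sqrt T(\bar\theta^N_T-\theta_\star)\Rightarrow\mathcal N(0,\mathcal I^{-1}\mathcal J\mathcal I^{-1}).$$

For a well-specified model $\beta_\star=(1+\alpha)/2$, so Theorems 2 and 3 give the following.

**Corollary 1.** *Assume A1–A3 and that the model is well specified. Let $3/4<b<1$ and $1/2<\alpha<2b-1$, and run Algorithm 1 with $\lceil T^b\rceil$ particles. Then*
$$\sqrt T(\bar\theta^N_T-\theta_\star)\Rightarrow\mathcal N(0,\mathcal I^{-1}),\qquad T(\bar\theta^N_T-\theta_\star)^\top\hat{\mathcal I}_T(\bar\theta^N_T-\theta_\star)\Rightarrow\chi^2_d .$$

### 2.3 Practical recommendations

The results suggest taking $\alpha$ slightly above $1/2$, reporting the average $\bar\theta_T^N$, and, for a well-specified model, reading standard errors from $\hat{\mathcal I}_T$. An efficient estimate and an asymptotically exact confidence region then cost $T^{7/4+\varepsilon}$ simulated transitions. By comparison, a bootstrap filter typically needs order $T^2$ transitions to estimate the likelihood at a single parameter value with bounded relative variance (Bérard et al., 2014).

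Misspecification can raise $\beta_\star$. For any $\rho$, however, $T^{1+\varepsilon}$ particles suffice when $\alpha$ is close enough to one.

## 3 Maximum likelihood estimation in SSMs

### 3.1 Problem statement

Now fix a data set $y_1,\dots,y_\tau$ and a model with initial law $\chi_\theta$. Iterated filtering is Algorithm 1 applied to the periodic repetition of the data, with $M_{t,\theta}(x,\cdot)=\chi_\theta$ at the first step of each pass. Ionides et al. (2015) and Chen et al. (2024) study its convergence, but give no rate in the number of passes. Define
$$\ell(\theta_1,\dots,\theta_\tau)=\log\int\chi_{\theta_1}(\mathrm dx_1)f_{1,\theta_1}(y_1|x_1)\prod_{s=2}^\tau M_{s,\theta_s}(x_{s-1},\mathrm dx_s)f_{s,\theta_s}(y_s|x_s).$$

**B.** The functions $(\theta,x)\mapsto f_{s,\theta}(y_s|x)$ are bounded above, $\ell$ is finite and $C^3$ on $\Theta^\tau$, and $l(\theta)=\ell(\theta,\dots,\theta)/\tau$ satisfies A3.

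Here $\theta_\star$ is the MLE of the data set and $\tau\mathcal I$ is its observed information. Assumption B requires no mixing, no compactness of $\mathsf X$ and no transition density. Its first two parts hold for smoothly parametrized nondegenerate linear Gaussian models, and for the usual stochastic volatility model with nonzero observations.

### 3.2 Main result

**Theorem 4.** *Assume B, and (2) for some $\beta>\alpha$. As $T\to\infty$ along multiples of $\tau$, for every $\varepsilon>0$,*
$$|\hat\theta^N_T-\theta_\star|=O_{\mathbb P}\big(T^\varepsilon(\underline N^{-1/2}+T^{-\alpha})\big),$$
*and $\hat{\mathcal I}_T\to\mathcal I$ in probability.*

Take $\lceil T^{2\alpha}\rceil$ particles and $\alpha$ close to one. With a total budget of $\mathcal C$ simulated transitions, iterated filtering then locates the global MLE to within $O_{\mathbb P}(\mathcal C^{-1/3+\varepsilon})$, from any starting point.

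## 4 Concluding remarks

Under A1–A3, the loss of efficiency caused by artificial dynamics is real for the current filter mean, which converges at rate $t^{-\alpha/2}$. Averaging removes this loss to first order when $\alpha>1/2$.

The results have three limitations. First, A1 is stronger than the online assumptions of Chen et al. (2024), and excludes Gaussian observation noise and the usual non-compact linear models. Second, the number of particles grows with $T$. We claim nothing for a fixed number, and we do not show that the exponent $3/4$ is optimal. Third, the constants depend on the model, including its dimension and its secondary modes. We have also treated only multinomial resampling at every step.

## Appendix A. The exact filter

### A.1 Set-up and additional notation

After an affine change of parameter, $\theta_\star=0$, $\Sigma$ is the identity, and $\mathcal I=A^2$ with $A$ diagonal and positive. By A3 and compactness, $l(\theta)-l(0)\le-c|\theta|^2$ on $\Theta$.

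Fix a small $\varepsilon>0$. For a reference time $t$ put
$$h=h_t,\quad \lambda=t^\varepsilon,\quad n=\lceil\lambda/h\rceil,\quad n'=\lceil 1/(\lambda^3h)\rceil,\quad \delta=\lambda^7\sqrt h .$$
A subscript $s$ on these symbols means that they are evaluated at time $s$. We take $\varepsilon$ small enough that $n=o(t)$ and $\delta\to0$.

A *window* is a pair of times $a\le b$ within $10n$ of $t$. Over a window, $h_s/h\to1$ and $\lambda_s/\lambda\to1$. We put $\mathcal L=(1+(b-a)h)\log^3t$.

The constants $c,C>0$ and $q<1$ are deterministic, and $K$ denotes an exponent that depends only on $\rho$. All may change from line to line. We write $x\asymp y$ when $c\le x/y\le C$. The symbol $\mathfrak n$ denotes a *negligible* term, meaning one that is $O(e^{-c\lambda^2})$. Such a term stays negligible when multiplied by $e^{C\mathcal L}$.

Let $Q_s$ be the kernel on $\Theta\times\mathsf X$ that moves $(\theta,x)$ as in Algorithm 1 and then multiplies by the weight $f_{s,\theta_s}(Y_s|x_s)$. Put $Q_{a,b}=Q_{a+1}\cdots Q_b$, so that $\pi_b\propto\pi_aQ_{a,b}$. Let $Q^\star_{a,b}$ be the corresponding kernel on $\mathsf X$ with $\theta$ frozen at $0$, and put $\Lambda_{a,b}=\sup_xQ^\star_{a,b}1(x)$. Define
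$$\bar Q_{a,b}=\frac{Q_{a,b}}{\pi_aQ_{a,b}1},\qquad r_{a,b}=\bar Q_{a,b}1 .$$
These kernels compose, and $\pi_a\bar Q_{a,b}=\pi_b$. The function $r_{a,b}$ is the density of the smoothing distribution at time $a$, given the data up to $b$, with respect to $\pi_a$.

For a starting state $x_a=x$ and a bounded function $\psi>0$, let
$$F(\theta_{a+1},\dots,\theta_b)=\log\int\psi(x_b)\prod_{s=a+1}^bf_{s,\theta_s}(Y_s|x_s)M_{s,\theta_s}(x_{s-1},\mathrm dx_s).$$
Put $W=F(\theta_{a+1},\dots,\theta_b)-F(0,\dots,0)$ and $\Delta_s=\theta_s-\theta_{s-1}$. If $\mathsf E$ denotes expectation over the random walk $(\theta_s)$ started at $\theta_a$, then
$$Q_{a,b}\varphi(\theta_a,x)=\mathsf E\big[e^W\,Q^\star_{a,b}\psi(x)\big],\qquad\psi=\varphi(\theta_b,\cdot).\tag{A.1}$$
Our estimates are uniform in $\psi$, so they extend to $\psi\ge0$ by a limit.

### A.2 Preliminary results

**Lemma A.1.** *There are $\tau$-stationary random functions $\sigma_s(\theta)$, with Jacobians $H_s(\theta)$, that have the following properties. Write $\sigma_s=\sigma_s(0)$ and $g_s(\theta)=\int_0^1\sigma_s(u\theta)\cdot\theta\,\mathrm du$.*

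*(i) Both $\sigma_s(\theta)$ and $H_s(\theta)$ are uniformly bounded and Lipschitz in $\theta$, and lie within $Cq^k$ of functions of $Y_{s-k},\dots,Y_{s+k}$.*

*(ii) We have $\nabla\log L_t=\sum_{s\le t}\sigma_s(\cdot)+O(1)$ and $\nabla^2\log L_t=\sum_{s\le t}H_s(\cdot)+O(1)$. Uniformly in $x$ and $\psi$,*
$$W=\sum_sg_s(\theta_s)+O\Big(\sum_s|\theta_s|\Big\{q^{s-a}+q^{b-s}+\sum_jq^{|j-s|}|\Delta_j|\Big\}\Big).$$

*(iii) We have $Q^\star_{a,b}1\asymp\Lambda_{a,b}$. If $b-a\ge\tau$, then $Q^\star_{a,b}\psi/Q^\star_{a,b}1=(1+O(q^{b-a}))\,\bar p_{b,0}(\psi)$.*

*Proof.* Normalize the integrand of $F$ into a probability law for $(x_s)$. This law is Markov. By A1(a), at each time $s\equiv1\pmod\tau$ its transition kernel lies between $C^{-2}$ and $C^2$ times a probability measure that does not depend on the current state. This holds for every $\psi$ and every parameter path, so the chain forgets its past geometrically.

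Take the chain with terminal function $1$ and suppose $b-s\ge\tau$. The same two-sided bound shows that the conditional expectation of $\psi(x_b)$ given $x_s$ has a bounded ratio of supremum to infimum. Its oscillation contracts once per period, so it equals its infimum times $1+O(q^{b-s})$. This proves the second claim in (iii). It also shows that changing the terminal function alters the law of $(x_j)_{j\le s}$ by $O(q^{b-s})$ in total variation. The first claim in (iii) follows from A1(a) and A1(b).

The derivative $\partial_sF$ is the expectation of $\nabla\log(m_{s,\theta_s}f_{s,\theta_s})$ under the chain. Higher derivatives are sums of joint cumulants of such gradients and their derivatives. Hence the derivatives of orders two and three are $O(q^D)$, where $D$ is the distance between their extreme time indices.

On a constant path, $\partial_sF$ and $\sum_j\partial_j\partial_sF$ therefore converge geometrically as $a\to-\infty$ and $b\to\infty$. Their limits define $\sigma_s(\theta)$ and $H_s(\theta)$, which gives (i) and the first part of (ii).

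For a general path, the mean value theorem shows that $\partial_sF(u\theta_{a+1},\dots,u\theta_b)-\sigma_s(u\theta_s)$ is at most a constant times the term in braces. Take the scalar product with $\theta_s$, sum over $s$ and integrate over $u\in[0,1]$. ∎

**Lemma A.2.** *The limits $l$ and $\mathcal J$ exist, and $\mathcal J=\mathcal I$ for a well-specified model. Moreover:*

*(i) Almost surely, for all large $t$ and all $0\le a<b\le2t$,*
$$\Big|\sum_{a<s\le b}\sigma_s\Big|+\sup_\theta\Big|\sum_{a<s\le b}\{H_s(\theta)-\nabla^2l(\theta)\}\Big|\le\sqrt{b-a}\,\log t .$$

*(ii) Let $(c_s)_{1\le s\le2t}$ be deterministic vectors whose maximum norm and total variation are $O(t^{-c})$. Then, uniformly,*
$$\log\mathbb E\exp\Big(\sum c_s\cdot\sigma_s\Big)=\tfrac12\sum c_s^\top\mathcal Jc_s+o\Big(1+\sum|c_s|^2\Big).$$

*Proof.* Let $\mathcal Y_j=\sigma(Y_i,i\le j)$ and $\Pi_j=\mathbb E[\cdot|\mathcal Y_j]-\mathbb E[\cdot|\mathcal Y_{j-1}]$. Let $\xi_s$ be the centred version of $\sigma_s(\theta)$ or $H_s(\theta)$. By A2 and Lemma A.1(i), $\xi_s=\sum_j\Pi_j\xi_s$ with $|\Pi_j\xi_s|\le Cq^{|s-j|}$. So $\sum_{a<s\le b}\xi_s$ is a sum of martingale differences whose squared bounds total $O(b-a)$.

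Apply Azuma's inequality, a union bound over $(a,b)$ and a $1/t$-net of $\Theta$, and the Borel–Cantelli lemma. The centred sums are then eventually $o(\sqrt{b-a}\log t)$, uniformly. With Lemma A.1(ii), this shows that $l$ exists and that $\nabla l$ and $\nabla^2l$ are the averages of $\mathbb E\sigma_s(\theta)$ and $\mathbb EH_s(\theta)$ over one period. Since $\nabla l(0)=0$, (i) follows.

Now take $\xi_s=\sigma_s-\mathbb E\sigma_s$. The covariances of $(\xi_s)$ are summable, so $\mathcal J$ exists. For $a<s\le s'$, the difference $\mathbb E[\xi_s\xi_{s'}^\top|\mathcal Y_a]-\mathbb E[\xi_s\xi_{s'}^\top]$ is both $O(q^{s-a})$ and $O(q^{s'-s})$. The variables $D_j=\sum_s\Pi_j\xi_s$ are bounded martingale differences, and their sums over intervals differ from those of $\sigma_s$ by $O(1)$. Hence the sum of the $D_j$ over a block of length $L$ has conditional covariance $L\mathcal J+O(\sqrt L)$.

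Take $L=\lceil\log t\rceil$, make $c_s$ constant on blocks, and replace $\sigma_s$ by $D_s$. By summation by parts, this changes the exponent by $o(1)$. A block with weight $c$ has conditional log-Laplace transform $\frac12Lc^\top\mathcal Jc+O(\sqrt L|c|^2+L^3|c|^3)$. Multiplying over blocks proves (ii).

For a well-specified model, take $\chi$ to be the stationary law of $X_0$ at $\theta_\star$. Then $\mathrm{Var}(\nabla\log L_t(0))=-\mathbb E\nabla^2\log L_t(0)$. Dividing by $t$ gives $\mathcal J=\mathcal I$. ∎

From now on, statements about the data hold almost surely for all large $t$, uniformly over windows. Summation by parts in Lemma A.2(i) gives the following bound. If nonincreasing weights $0\le w_j\le we^{-chj}$ are attached to $k$ consecutive scores, in either time order, then
$$\Big|\sum_jw_j\sigma_{s\pm j}\Big|\le Cw\min(k,1/h)^{1/2}\log t .\tag{A.2}$$

### A.3 The Gaussian reference model

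Let $\tilde Q_s$ be the kernel on $\mathbb R^d$ that makes an untruncated Gaussian step of scale $h_s$ and then multiplies by $\exp(\sigma_s\cdot v-\frac12|Av|^2)$. Its filter, started at $0$ at time $0$, is $\tilde\pi_s=\mathcal N(\mu_s,P_s)$. The coordinates decouple, and in each of them
$$P_s=\Phi_s(P_{s-1}),\quad \Phi_s(P)=\frac{P+h_s^2}{1+A^2(P+h_s^2)},\quad \mu_s=\mu_{s-1}+P_s(\sigma_s-A^2\mu_{s-1}).\tag{A.3}$$

**Lemma A.3.** *(i) We have $P_t=hA^{-1}+O(h^2+1/t)$, $|P_t-P_{t-1}|\le Ch/t$ and $|\mu_t|\le C\sqrt h\log t$.*

*(ii) The normalization of $\tilde Q_{a,b}(v,\cdot)$ is $\mathcal N(\mu',P')$, with $|\mu'|\le|v|+C\sqrt h\log t$ and $P'\le Ch$. If $b-a\ge1/h$ then $P'\asymp h$. If $b-a\ge n/2$ and $|v|\le1$, then $|\mu'-\mu_b|+|P'-P_b|\le e^{-c\lambda}$.*

*(iii) Let $k=\min(b-a,1/h)$. Then $\tilde Q_{a,b}1(v)=\exp(c_a+p_a\cdot v-\frac12v^\top\Gamma_av)$, where $\Gamma_a\asymp k$, $|p_a|\le C\sqrt k\log t$ and $|c_a|\le C(b-a)h\log^2t$. In particular*
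$$e^{-C\mathcal L-C|v|^2/h}\le\tilde Q_{a,b}1(v)\le e^{C\mathcal L}.$$
*These bounds also hold when the weights are squared.*

*Proof.* Take $d=1$. We have
$$\Phi_s(P)-\Phi_s(P')=\frac{P-P'}{\{1+A^2(P+h_s^2)\}\{1+A^2(P'+h_s^2)\}},$$
so $\Phi_s$ contracts by a factor $1-ch_s$ whenever one of the two points is at least $ch_s$. Its fixed point is $h_s/A+O(h_s^2)$ and moves by $O(h_s/s)$ per step. This gives the claims on $P_t$. It also gives $0\le P_b-P'\le(1-ch)^{b-a}P_a$.

The weight of $\sigma_s$ in $\mu_t$ is
$$P_t\prod_{j=s}^{t-1}\frac{P_j}{P_j+h_{j+1}^2}\le Che^{-ch(t-s)},\tag{A.4}$$
and it is monotone in $s$. So (A.2) bounds $\mu_t$. The same argument bounds $\mu'$, in which $v$ has a coefficient in $[0,1]$. The difference $d_s=\mu_s'-\mu_s$ satisfies $d_s=(1-A^2P'_s)d_{s-1}+O(|P_s'-P_s|)$, which completes (ii).

For (iii), start from $c_b=p_b=\Gamma_b=0$ and put $\omega_s=\{1+h_s^2(\Gamma_s+A^2)\}^{-1}$. Gaussian integration gives
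$$\begin{gathered}\Gamma_{s-1}=\omega_s(\Gamma_s+A^2),\qquad p_{s-1}=\omega_s(p_s+\sigma_s),\\ c_{s-1}=c_s+\tfrac12\log\omega_s+\tfrac12\omega_sh_s^2(p_s+\sigma_s)^2 .\end{gathered}\tag{A.5}$$
The first recursion gives $\Gamma_a\asymp k$. Then (A.2) bounds $p_a$, and summation bounds $c_a$. ∎

### A.4 A drift inequality and a factorization

**Lemma A.4.** *There is $\eta>0$ such that, with $V_s(\theta)=\exp(\eta|\theta|^2/h_s)$ and $\psi=1$, every $\theta_a\in\Theta$ satisfies $\mathsf Ee^{2W}\le e^{C\mathcal L}$. If $b-a\ge1/h$, then also*
$$\mathsf E\big[e^{2W}V_b(\theta_b)^2\big]\le e^{C\mathcal L}V_a(\theta_a)^{-2}.$$

*Proof.* Write $g_s(\theta)=\sigma_s\cdot\theta+l(\theta)-l(0)+e_s(\theta)$, where
$$e_s(\theta)=\int_0^1(1-u)\,\theta^\top\{H_s(u\theta)-\nabla^2l(u\theta)\}\theta\,\mathrm du .$$
We have $|e_s(\theta)-e_s(\theta')|\le C(|\theta|+|\theta'|)|\theta-\theta'|$.

Split the window into blocks of length $L=\lceil\log^3t\rceil$. An incomplete block contributes at most $CL$. On a complete block with first point $\theta'$, Lemma A.2(i) gives $\sum e_s(\theta')=o(L)|\theta'|^2$, while $|\theta_s-\theta'|^2\le L\sum_{\rm block}|\Delta_j|^2$. Lemma A.1(ii) and Young's inequality therefore give, for some $c_0>0$ and every path,
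$$W\le\sum\sigma_s\cdot\theta_s-c_0\sum|\theta_s|^2+CL^2\sum|\Delta_s|^2+CL .$$

Define $\bar\sigma_b=0$ and $\bar\sigma_{s-1}=(1-h)\bar\sigma_s+\sigma_s$. By (A.2), $|\bar\sigma_s|^2\le C\min(b-s,1/h)\log^2t$. Also
$$\sum\sigma_s\cdot\theta_s=\bar\sigma_a\cdot\theta_a+\sum\bar\sigma_{s-1}\cdot\Delta_s+h\sum\bar\sigma_s\cdot\theta_s .$$
Take numbers $|\omega_s|\le1$ with $|\omega_s-\omega_{s-1}|\le2h$, and a small $\eta'>0$. Put
$$\Xi=2W-2\bar\sigma_a\cdot\theta_a+\eta'(\omega_b|\theta_b|^2-\omega_a|\theta_a|^2)/h .$$
Telescoping the last term, and setting $\xi_s=2\bar\sigma_{s-1}+2\eta'\omega_{s-1}\theta_{s-1}/h$, we obtain
$$\Xi\le CL+\sum_s\Big\{-\tfrac{c_0}2|\theta_{s-1}|^2+\xi_s\cdot\Delta_s+2|\Delta_s|^2/h+Ch\log^2t\Big\}.$$

Let $r_0$ be half the distance from $0$ to $\partial\Theta$. By convexity, the density of $\Delta_s$ is at most $C$ times the Gaussian density. If $|\theta_{s-1}|<r_0$, the factor $C$ can be replaced by $1+e^{-c/h^2}$. So the conditional log-Laplace transform of $\xi_s\cdot\Delta_s+2|\Delta_s|^2/h$ is at most
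$$C\big(h+h^2|\xi_s|^2+h|\xi_s|\mathbf 1\{|\theta_{s-1}|\ge r_0\}\big)\le Ch\log^2t+C(\eta'+o(1))|\theta_{s-1}|^2 .$$
For small $\eta'$, successive conditioning gives $\mathsf Ee^\Xi\le e^{C\mathcal L}$.

For the first claim take $\omega_s=-\min(1,h(b-s))$. For the second let $\omega_s$ increase linearly from $-1$ to $1$. In both cases $2\bar\sigma_a\cdot\theta_a\le\eta'|\omega_a||\theta_a|^2/(2h)+C\log^2t$. The lemma follows with $\eta=\eta'/5$. ∎

Let $B_s=\{(\theta,x):|\theta|\le\lambda_s\sqrt{h_s}\}$. Functions on $\Theta\times\mathsf X$ are extended by zero to $\mathbb R^d\times\mathsf X$.

**Lemma A.5.** *On $B_a$, uniformly over measurable $0\le\varphi\le1$,*
$$Q_{a,b}\varphi=(1+O(\delta))\,(\tilde Q_{a,b}\otimes Q^\star_{a,b})\varphi+O(e^{-c\lambda^3})\Lambda_{a,b}.$$
*In particular, $Q_{a,b}1=(1+O(\delta))\,\tilde Q_{a,b}1\cdot Q^\star_{a,b}1$ on $B_a$.*

*Proof.* Put $\bar H_s=\sum_{a<j\le s}(H_j(0)+A^2)$, so that $|\bar H_s|\le C\sqrt n\log t$. Let $\mathcal T$ be the set of paths with
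$$\max|\theta_s|\le\lambda^2\sqrt h,\qquad\max|\Delta_s|\le\lambda^2h,\qquad\Big|\sum\theta_{s-1}^\top(\bar H_{s-1}+\bar H_{s-1}^\top)\Delta_s\Big|\le\lambda^5\sqrt h .$$
Under the untruncated walk, the last sum is a martingale with conditionally Gaussian increments. Until the first condition fails, its total conditional variance is at most $C\lambda^6h\log^2t$. Gaussian tail bounds show that $\mathcal T^c$ has probability $O(e^{-c\lambda^3})$.

On $\mathcal T$, the density of the truncated walk with respect to the untruncated one lies in $[1,1+\delta]$. So the same probability bound holds for the truncated walk. By the Cauchy–Schwarz inequality and Lemmas A.3(iii) and A.4, the set $\mathcal T^c$ contributes $O(e^{-c\lambda^3})\Lambda_{a,b}$ to either kernel.

On $\mathcal T$, the remainder in Lemma A.1(ii) is $O(\lambda^5\sqrt h)$. Replacing $g_s(\theta_s)$ by $\sigma_s\cdot\theta_s+\frac12\theta_s^\top H_s(0)\theta_s$ costs $O(n\lambda^6h^{3/2})=O(\delta)$ in total. Summation by parts gives
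$$\sum\theta_s^\top(H_s(0)+A^2)\theta_s=\theta_b^\top\bar H_b\theta_b-\sum\theta_{s-1}^\top(\bar H_{s-1}+\bar H_{s-1}^\top)\Delta_s-\sum\Delta_s^\top\bar H_{s-1}\Delta_s=O(\delta).$$
Thus $W=\sum(\sigma_s\cdot\theta_s-\frac12|A\theta_s|^2)+O(\delta)$ on $\mathcal T$, uniformly in $\psi$, and (A.1) gives the first claim. The second follows because $\tilde Q_{a,b}1\ge e^{-C\lambda^2}$ on $B_a$. ∎

### A.5 Localization and forgetting

Call a probability measure $\nu$ *localized at time $s$* if $\nu(V_s)\le e^{\lambda_s}$. Then $\nu(B_s^c)=\mathfrak n$, and $\nu$ gives mass at least $1/2$ to $\{|\theta|^2\le C\lambda h\}$. Put $\tilde r_{a,b}=\tilde Q_{a,b}1/\tilde\pi_a\tilde Q_{a,b}1$.

**Proposition A.6.** *(i) We have $\pi_t(V_t)\le e^{C\log^3t}$ and $r_{a,b}\le e^{C\mathcal L}$. If $b-a\ge1/h$, then $\bar Q_{a,b}V_b\le e^{C\mathcal L}/V_a$.*

*(ii) For $0\le\varphi\le1$, we have $\pi_t(\varphi)=(1+O(\delta))(\tilde\pi_t\otimes\bar p_{t,0})(\varphi)+\mathfrak n$. If $b-a\ge n/2$, then everywhere*
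$$\bar Q_{a,b}\varphi=(1+O(\delta))\,r_{a,b}\,\pi_b(\varphi)+\mathfrak n .$$

*(iii) On $B_a$ we have $r_{a,b}\asymp\tilde r_{a,b}$, and $r_{a,b}\asymp r_{a,b'}$ if $|b-b'|\le2n'$.*

*(iv) If $\nu$ is localized at time $a$, then $\nu(r_{a,b})\asymp\nu(r_{a,b'})$ whenever $|b-b'|\le2n'$ or $\min(b,b')\ge a+n/2$.*

*Proof.* (i) Let $t_{k+1}=t_k+\lceil1/h_{t_k}\rceil$ and $y_k=\pi_{t_k}(|\theta|^2\le h_{t_k})$. The random walk has full support, so $y_k>0$. Work in the window $(t_k,t_{k+1})$ with $t=t_k$, and divide $Q$ by $\Lambda$. Let $z_k=\pi_{t_k}(|\theta|^2\le R^2h)$, where $R^2$ is a large multiple of $\log^3t$.

By Lemma A.4, the total mass of $\pi_{t_k}Q$ is at most $e^{C\mathcal L}(z_k+e^{-\eta R^2})$. By Lemmas A.3 and A.5, the mass it gives to the ball defining $y_{k+1}$ is at least $e^{-C\mathcal L}\max(y_k,e^{-CR^2}z_k)$. For a large enough multiple,
$$\frac1{y_{k+1}}\le e^{C\log^3t_k}+\frac1{2y_k}.$$
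So $y_k\ge e^{-C\log^3t_k}$ eventually, whatever $\pi_0$ is. For $t\in[t_{k+1},t_{k+2}]$, Lemma A.4 bounds $\pi_{t_k}Q_{t_k,t}V_t$ from above, and the bound on $y_k$ bounds $\pi_{t_k}Q_{t_k,t}1$ from below. This gives the first claim.

It follows that $\pi_a$ has half of its mass in $\{|\theta|^2\le Ch\log^3t\}$. Hence $\pi_aQ_{a,b}1\ge e^{-C\mathcal L}\Lambda_{a,b}$, and Lemma A.4 gives the other two claims.

(ii) Let $b-a\ge n/2$. For a starting point in $B_a$, Lemma A.3(ii) shows that the densities of $\mathcal N(\mu',P')$ and $\tilde\pi_b$ have ratio $1+O(\delta)$ on $\{|v|\le\lambda^2\sqrt h\}$. Both laws have negligible mass elsewhere. Lemmas A.5 and A.1(iii) then give
$$\bar Q_{a,b}\varphi=(1+O(\delta))\,r_{a,b}\,(\tilde\pi_b\otimes\bar p_{b,0})(\varphi)+\mathfrak n .$$
Outside $B_a$ this holds because $r_{a,b}=\mathfrak n$, by (i). Integrating against $\pi_a$ gives the first claim, and substituting back gives the second.

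(iii) Lemma A.5 gives $Q_{a,b}1\asymp\Lambda_{a,b}\tilde Q_{a,b}1$ on $B_a$. By (i) and (ii), $\pi_aQ_{a,b}1\asymp\Lambda_{a,b}\,\tilde\pi_a\tilde Q_{a,b}1$. Hence $r\asymp\tilde r$ on $B_a$.

If $0\le b'-b\le2n'$, Lemma A.3(iii) gives $\tilde Q_{b,b'}1=1+o(1)$ on $\{|v|\le2\lambda\sqrt h\}$. Both $\tilde\pi_b$ and the normalized flow from $B_a$ have negligible mass outside this ball. So $\tilde r_{a,b'}\asymp\tilde r_{a,b}$ on $B_a$.

(iv) By (iii) and Lemma A.3(iii), $\nu(r_{a,b})\ge e^{-C\lambda\log^3t}$, so negligible terms can be absorbed. The first case follows from (iii). In the second case, with $b\le b'$, apply (ii) to a multiple of $r_{b,b'}$ and use $\pi_b(r_{b,b'})=1$. ∎

## Appendix B. The particle system

### B.1 Third moments of the smoothing ratio

Let $\mathcal U$ be the grid $u_1=1$, $u_{j+1}=u_j+n'_{u_j}$, and let $s^+$ be the first grid point at or after $s$. Put $\kappa_{w,u}=\pi_w(r_{w,u}^3)\ge1$.

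**Lemma B.1.** *In every window, $\kappa_{w,u}\le C\kappa_{w^+,u^+}$. There are random variables $\kappa'_{w,u}$ with $\mathbb E(\kappa'_{w,u})^{1/\rho}\le C$ such that, almost surely for large $t$, $\kappa_{w,u}\le\kappa'_{w,u}$ in every window.*

*Proof.* On $B_w$, Proposition A.6(iii) and Hölder's inequality give
$$r_{w,u}^3\le Cr_{w,u^+}^3\le Cr_{w,w^+}^2\,\bar Q_{w,w^+}(r^3_{w^+,u^+})\le C\bar Q_{w,w^+}(r_{w^+,u^+}^3).$$
Integrating against $\pi_w$ proves the first claim.

By Proposition A.6, $\kappa_{w,u}\le C\tilde\pi_w(\tilde r^3_{w,u})$. Take $p_w$ and $\Gamma_w$ from (A.5) with terminal time $u$. In each coordinate $i$ put $\vartheta=P_w\Gamma_w$ and $y=\sqrt{P_w}(p_w-\Gamma_w\mu_w)$. For a standard normal variable $\xi$,
$$\mathbb Ee^{j(y\xi-\vartheta\xi^2/2)}=(1+j\vartheta)^{-1/2}\exp\frac{j^2y^2}{2(1+j\vartheta)}\qquad(y\text{ fixed}).$$
Using $j=3$ and $j=1$, and the boundedness of $\vartheta$, we get
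$$\kappa_{w,u}\le C\exp\sum_i\omega_iy_i^2,\qquad\omega_i=\frac3{(1+\vartheta_i)(1+3\vartheta_i)} .$$
Lemma A.3 gives $|y|\le C\log t$. Let $\kappa'_{w,u}$ be the above bound multiplied by the indicator of this event.

Write $y_i=\sum_sc_{s,i}\sigma_{s,i}$. By (A.4) and (A.5), these deterministic weights are monotone on each side of $w$ and of size $O(\sqrt h)$. We now compute $v_i=A_i^2\sum_sc_{s,i}^2$, dropping the index $i$.

Let $U_s$ be $A^2$ times the sum of squared weights in $p_s$, so that $U_{s-1}=\omega_s^2(U_s+A^2)$ with $\omega_s$ as in (A.5). In the time variable $x=Ah(u-s)$, the recursions for $h\Gamma_s/A$ and $hU_s/A$ are Euler schemes, with vanishing step, for
$$\dot\vartheta=1-\vartheta^2,\qquad\dot U=1-2\vartheta U,\qquad\vartheta(0)=U(0)=0 .$$
The solution is $\vartheta=\tanh x$ and $U=\frac12\{\vartheta+x(1-\vartheta^2)\}$. It converges to an exponentially stable equilibrium, so the approximation is uniform in $x$. By (A.4), the term in $\mu_w$ contributes $\vartheta^2/2+o(1)$ to $v$. With $x=Ah(u-w)$ we therefore have
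$$v=\tfrac12\{\vartheta^2+\vartheta+x(1-\vartheta^2)\}+o(1),$$
$$(1+\vartheta)(1+3\vartheta)-6v=(1+\vartheta)\Big(1-\frac{6x}{1+e^{2x}}\Big)+o(1).$$
The elementary bound $1+e^z\ge7z/2$ shows that the last bracket is at least $1/7$. Hence $2\omega_iv_i\le27/28+o(1)$.

Let $\xi$ be a standard normal vector in $\mathbb R^d$. On $\{|y|\le C\log t\}$,
$$\exp\Big(\sum_i\omega_iy_i^2/\rho\Big)\le2\,\mathbb E_\xi\Big[\exp\Big(\sum_i\sqrt{2\omega_i/\rho}\;\xi_iy_i\Big);\ |\xi|\le\log^2t\Big].$$
Now integrate over the data. Since $\mathcal J\le\rho A^2$, Lemma A.2(ii) bounds the integrand by $e^{0.49|\xi|^2+1}$. This is integrable against the law of $\xi$. ∎

Consider the grid pairs $(w,u)$ with $t/2\le u\le4t$ and $0\le u-w\le4n_u$. There are $O(th\lambda^7)$ of them. By Markov's inequality and the Borel–Cantelli lemma, almost surely $\sum\kappa_{w,u}^{1/\rho}\le th\lambda^8$ for all large dyadic $t$. Since $\rho\ge1$, it follows that
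$$\sum\kappa_{w,u}\le\lambda^K(th)^\rho,\qquad\sum\kappa_{w,u}^{1/2}\le\lambda^K(th)^{(1+\rho)/2},\tag{B.1}$$
where the second bound uses the Cauchy–Schwarz inequality. Note that $t^{\beta_\star}=h^{-1}(th)^{\rho/2}$.

### B.2 The particles do not lose track of the filter

Let $\Omega(t_0)$ be the event that all the preceding estimates hold from time $t_0$ on. Its probability tends to one as $t_0\to\infty$. We fix data in $\Omega(t_0)$, and probabilities now refer to the simulations, whose filtration is $(\mathcal F_s)$. We extend the algorithm beyond $T$ so that $N_s\ge N_\circ s^\beta$ for all $s$, with $N_\circ\ge1$. We take $\varepsilon$ small compared with $\beta-\beta_\star$.

Let $Z_s^i=(\theta_s^i,X_s^i)$, and let $G_s$ be the weight at time $s$ divided by $\pi_{s-1}Q_s1$. By A1(b), $G_s\asymp1$. Define $\gamma_0=\pi_0$ and
$$\gamma_s(\varphi)=\frac{\gamma_{s-1}(1)}{N_s}\sum_i(G_s\varphi)(Z_s^i),$$
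so that $\pi_s^N=\gamma_s/\gamma_s(1)$. The particles are conditionally independent, so, with $\bar Q_s=\bar Q_{s-1,s}$,
$$\mathbb E[\gamma_s(\varphi)|\mathcal F_{s-1}]=\gamma_{s-1}\bar Q_s\varphi,\qquad\mathrm{Var}(\gamma_s(\varphi)|\mathcal F_{s-1})\le\frac C{N_s}\gamma_{s-1}(1)\,\gamma_{s-1}\bar Q_s(\varphi^2).\tag{B.2}$$
The same holds for functions of the ancestral path of a particle. In particular $\mathcal M^u_s=\gamma_s(r_{s,u})$, $s\le u$, is a martingale.

For $u\in\mathcal U$ put $a(u)=u-3n_u$. Let $\varsigma$ be the first time $s\ge t_0$ at which one of the following occurs:

- (a) $\pi_s^N$ is not localized at time $s$;
- (b) $|\mathcal M^u_s/\mathcal M^u_{a(u)}-1|>1/2$ for some $u\in\mathcal U$ with $t_0\le a(u)\le s\le u$.

**Lemma B.2.** *(i) Let $2t_0\le w<\varsigma$ and $w\le u\le w+4n_w$. Then $\pi_w^N(r_{w,u})\asymp1$. If also $u\le\varsigma$, then $\gamma_u(1)\asymp\gamma_w(1)$.*

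*(ii) Let $s'=s-n_s\ge2t_0$ and $0\le\varphi\le e^{C\lambda_s\log^3s}$. Then*
$$\mathbb E[\gamma_s(\varphi)/\gamma_{s'}(1);\,\varsigma>s']\le C\pi_s(\varphi)+\mathfrak n.$$

*Proof.* Put $n=n_w$ and first let $u\le w+n$. Then $a(u^+)\le w-n$. Using Proposition A.6(iv), then the absence of (b), then Proposition A.6(iv) again,
$$\gamma_w(r_{w,u})\asymp\gamma_w(r_{w,u^+})\asymp\gamma_{w-n}(r_{w-n,u^+})\asymp\gamma_{w-n}(r_{w-n,w}).$$
The right side does not depend on $u$, and for $u=w$ the left side is $\gamma_w(1)$. So $\pi_w^N(r_{w,u})\asymp1$. Proposition A.6(iv) extends this to larger $u$.

If $u\le w+n$ and $u<\varsigma$, then $\gamma_u(1)\asymp\mathcal M_u^{u^+}\asymp\mathcal M_w^{u^+}\asymp\gamma_w(1)$. Iterate this a bounded number of times, and use $G_s\asymp1$ to include $u=\varsigma$.

For (ii), the conditional expectation given $\mathcal F_{s'}$ is $\pi^N_{s'}\bar Q_{s',s}\varphi$. Apply Proposition A.6(ii) and part (i). ∎

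**Proposition B.3.** *Uniformly over data in $\Omega(t_0)$, we have $\mathbb P(\varsigma<\infty)\le o(1)+C(t_0)/N_\circ$, where $o(1)$ tends to zero as $t_0\to\infty$.*

*Proof.* **Early times.** Up to time $4t_0$, the definition of $\varsigma$ involves finitely many bounded test functions $\varphi$. By (B.2), $\gamma_s(\varphi)$ has mean $\pi_s(\varphi)$ and variance at most $C(t_0)/N_\circ$. Chebyshev's inequality and Proposition A.6(i) give $\mathbb P(\varsigma\le4t_0)\le C(t_0)/N_\circ$.

**Event (a).** Let $s>4t_0$ and $s'=s-\lceil2/h_s\rceil$. By Lemma B.2(i) and Proposition A.6(i),
$$\mathbb E[\pi_s^N(V_s);\,\varsigma\ge s]\le C\,\mathbb E[\gamma_s(V_s)/\gamma_{s'}(1)]\le e^{C\log^3s}.$$
So (a) causes $\varsigma=s$ with probability at most $e^{C\log^3s-\lambda_s}$, which is summable.

**Event (b).** Fix a grid point $u>4t_0$, and put $t=u$ and $a=a(u)$. Work on $\{\varsigma>a\}$ and divide all the $\gamma_s$ by $\gamma_a(1)$. By Lemma B.2(i), $\mathcal M^u_a\asymp1$, and $\gamma_s(1)\asymp1$ for $a\le s\le\min(u,\varsigma)$.

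For a path $(Z_w)$ define
$$\mathcal A_s=\sum_{w=a+1}^s\frac{r_{w,u}(Z_w)}{N_w},\qquad E=\{\mathcal A_u\le1/\lambda\}.$$
Write $\mathcal M^u=\mathcal M'+\mathcal M''$, where $\mathcal M'_s=\gamma_s(\varphi_s)$ and $\varphi_s=\bar Q_{s,u}\mathbf 1_E$ is a function of the path up to time $s$. Both parts are nonnegative martingales. If (b) occurs for this $u$ at time $\varsigma$, then either $\max_s\mathcal M_s''\ge c$ or $|\mathcal M'_\varsigma-\mathcal M'_a|\ge c$.

For the first alternative, Markov's inequality and the Cauchy–Schwarz inequality give
$$\mathcal M''_a\le\lambda^2\pi_a^N\bar Q_{a,u}(\mathcal A_u^2)\le C\lambda^2nt^{-2\beta}\sum_{w=a+1}^u\pi_a^N\bar Q_{a,w}(r_{w,u}^3).$$
By Doob's inequality and Lemma B.2, this alternative has probability at most $C\lambda^2nt^{-2\beta}\sum_w\kappa_{w,u}$. Sum this over the grid points $u$ in a dyadic interval $[t,2t]$. By Lemma B.1 and (B.1), the total is at most
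$$\lambda^Kh^{-2}t^{-2\beta}(th)^\rho=\lambda^Kt^{2(\beta_\star-\beta)},$$
which is summable over dyadic $t$.

For the second alternative, note that $\varphi_s\le r_{s,u}\mathbf 1\{\mathcal A_s\le1/\lambda\}\le N_s/\lambda$. If we reveal the particles one at a time, then $\mathcal M'$ stopped at $\varsigma$ has increments at most $C/\lambda$. By (B.2), its conditional variance at time $w$ is at most
$$v_w=C\mathbf 1\{w\le\varsigma\}\,\mathbb E\big[\gamma_w(\varphi_w\,r_{w,u}/N_w)\,\big|\,\mathcal F_{w-1}\big].$$
For $s<\varsigma$,
$$\mathbb E\Big[\sum_{w>s}v_w\,\Big|\,\mathcal F_s\Big]\le C\gamma_s\bar Q_{s,u}\big(\mathbf 1_E(\mathcal A_u-\mathcal A_s)\big)\le C\mathcal M'_s/\lambda\le C/\lambda ,$$
and the left side vanishes for $s\ge\varsigma$. Expanding the $j$th power and conditioning successively, as in Khasminskii's lemma, gives $\mathbb E(\sum v_w)^j\le j!\,(C/\lambda)^j$. So $\sum v_w\le\lambda^{-1/2}$ outside an event of probability $2e^{-c\sqrt\lambda}$.

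Freedman's (1975) inequality states the following for a martingale with increments bounded by $R$: the probability that it moves by $x$ while its predictable variance is at most $v$ is at most $2\exp\{-x^2/(2v+2Rx)\}$. Hence the second alternative has probability at most $4e^{-c\sqrt\lambda}$, which is summable over $u$. ∎

### B.3 Expansion of the particle error

Let $s>4t_0$ and $a=s-n_s$. For bounded $\varphi$ define
$$\zeta_s(\varphi)=\sum_{w=a+1}^s\mathbf 1\{w\le\varsigma\}\,\frac{\gamma_w(\bar Q_{w,s}\varphi)-\gamma_{w-1}(\bar Q_{w-1,s}\varphi)}{\gamma_a(r_{a,s})}.$$
This is a sum of martingale differences. For $|\varphi|\le1$, (B.2), Lemma B.2 and the inequality $\pi_w(r_{w,s}^2)\le\kappa_{w,s}^{1/2}$ give
$$\mathbb E\zeta_s(\varphi)^2\le C\sum_{w=a+1}^s\frac{\pi_w\big((\bar Q_{w,s}\varphi)^2\big)+\mathfrak n}{N_w}\le C\sum_{w=a+1}^s\frac{\kappa_{w,s}^{1/2}}{N_w}=:\mathsf v_s .\tag{B.3}$$

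Suppose also that $\pi_s(\varphi)=0$, and work on $\{\varsigma>s\}$. Proposition A.6(ii), applied to the positive and negative parts of $\varphi$, gives $\gamma_a(\bar Q_{a,s}\varphi)=O(\delta_s)\gamma_a(r_{a,s})$. By Lemma B.2(i), $1+\zeta_s(1)=\gamma_s(1)/\gamma_a(r_{a,s})\asymp1$. Therefore
$$\pi_s^N(\varphi)=\frac{\zeta_s(\varphi)+O(\delta_s)}{1+\zeta_s(1)}=\zeta_s(\varphi)+O\big(\delta_s+|\zeta_s(\varphi)\zeta_s(1)|\big).\tag{B.4}$$
Let $\phi_s$ be $\theta\mathbf 1_{B_s}/(2\lambda_s\sqrt{h_s})$, centred under $\pi_s$. Both $\pi_s$ and $\pi_s^N$ are localized, so
$$\hat\theta_s^N-\hat\theta_s=2\lambda_s\sqrt{h_s}\;\pi_s^N(\phi_s)+\mathfrak n .\tag{B.5}$$

## Appendix C. Proofs of the main results

### C.1 Proof of Theorem 1

Proposition A.6(ii) gives the total variation bound. Applying it to $\theta\mathbf 1_{B_t}/(\lambda\sqrt h)$ gives $\hat\theta_t=\mu_t+O(\lambda^8h)$. Lemma A.3 gives $P_t/h\to A^{-1}=S$.

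The weights (A.4) are asymptotic to $hA^{-1}e^{-Ah(t-s)}$ when $h(t-s)$ is bounded, and decay exponentially beyond that range. By Lemma A.2(ii), the Laplace transform of $\mu_t/\sqrt h$ converges to that of a centred normal law with covariances $\mathcal J_{ij}/\{A_iA_j(A_i+A_j)\}$. This matrix is $\Upsilon$.

By (A.3), $A^2\mu_{s-1}=\sigma_s-P_s^{-1}(\mu_s-\mu_{s-1})$. Lemma A.3 gives $|P_s^{-1}-P_{s-1}^{-1}|\le C/(sh_s)$. Summation by parts now yields
$$\sum_{s\le T}\hat\theta_s=\mathcal I^{-1}\sum_{s\le T}\sigma_s+O\big(T^{\alpha/2}\log T+T^{1-\alpha+8\varepsilon}\big).$$

It remains to expand the MLE. By Lemmas A.1 and A.2, for large $T$,
$$\log L_T(\theta)-\log L_T(0)\le C|\theta|\sqrt T\log T-cT|\theta|^2 .$$
Hence $\theta^{\rm ML}_T=O(T^{-1/2}\log T)$, and the MLE is interior. Expanding the likelihood equation with the same lemmas gives
$$\theta_T^{\rm ML}=\mathcal I^{-1}\,T^{-1}\sum_{s\le T}\sigma_s+O(T^{-1}\log^2T).\tag{C.1}$$
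Since $\varepsilon$ is arbitrary, the theorem follows. ∎

### C.2 Proof of Theorem 2

By Proposition B.3 and (2), the event $\Omega(t_0)\cap\{\varsigma=\infty\}$ has probability as close to one as we wish, if we first choose $t_0$ large and then let $T\to\infty$. It therefore suffices to argue on this event. Take $t=T$.

By Lemma B.1, $\max_{T-n<w\le T}\kappa_{w,T}$ is at most a constant times a maximum over $O(\lambda^4)$ grid pairs. So it is $O_{\mathbb P}(\lambda^K)$, and $\mathsf v_T=O_{\mathbb P}(\lambda^K/(\underline Nh))$. The first bound of the theorem follows from (B.3)–(B.5). Since $\beta>\alpha$, this error is $o_{\mathbb P}(\sqrt h)$, and Theorem 1 gives the limit law.

Apply (B.4) and Proposition A.6(ii) to the entries of $\theta\theta^\top\mathbf 1_{B_T}/(\lambda^2h)$. This gives $\hat C_T^N=P_T+o_{\mathbb P}(h)$, and so $\hat{\mathcal I}_T\to A^2=\mathcal I$.

Finally, let $\varphi$ be a bounded function of $x$, centred under $\pi_T$. Then $\bar p_{T,0}(\varphi)=O(\delta)$. Lemmas A.5 and A.1(iii) give
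$$|\bar Q_{w,T}\varphi|\le C(\delta+q^{T-w})\,r_{w,T}\quad\text{on }B_w .$$
Since $n\delta^2\le C\lambda^{15}$, the first inequality in (B.3) gives $\zeta_T(\varphi)=O_{\mathbb P}(\lambda^K\underline N^{-1/2})$. The first equality in (B.4) completes the proof. ∎

### C.3 Proof of Theorem 3

We again argue on $\Omega(t_0)\cap\{\varsigma=\infty\}$. Consider a dyadic interval $(t,2t]$, cut off at $T$ if necessary. By Lemma B.1 and (B.1),
$$\sum_{t<s\le2t}\mathsf v_s\le Ct^{-\beta}n'^2\lambda^K(th)^{(1+\rho)/2}\le\lambda^Kt^{\beta_\star-\beta}(t/h)^{1/2}.$$
By (B.4) and (B.5), the sum of $\hat\theta_s^N-\hat\theta_s$ over this interval has three parts.

1. The linear part is $\sum2\lambda_s\sqrt{h_s}\,\zeta_s(\phi_s)$. Terms more than $Cn$ apart involve disjoint martingale differences, so they are uncorrelated. The second moment of this part is at most $Cn\lambda^2h\sum\mathsf v_s\le\lambda^Kt^{(1+\alpha)/2}$.
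2. The part coming from the products $\zeta_s(\phi_s)\zeta_s(1)$ has expectation at most $C\lambda\sqrt h\sum\mathsf v_s\le\lambda^Kt^{1/2+\beta_\star-\beta}$.
3. The remaining part is $O(\lambda^8t^{1-\alpha})$.

Since $1/2<\alpha<1$ and $\beta>\beta_\star$, each part is $O(t^{1/2-c})$ in $L^1$ when $\varepsilon$ is small. The first few intervals contribute at most $Ct_0$. Summing over dyadic intervals gives
$$\sum_{s\le T}(\hat\theta_s^N-\hat\theta_s)=o_{\mathbb P}(\sqrt T).$$
Theorem 1 now gives $\bar\theta^N_T=\theta_T^{\rm ML}+o_{\mathbb P}(T^{-1/2})$. The limit law follows from (C.1) and Lemma A.2(ii) with constant weights of order $T^{-1/2}$. ∎

### C.4 Proof of Theorem 4

Restrict window endpoints, grid points and $\varsigma$ to multiples of $\tau$, and round $n$ and $n'$ up to multiples of $\tau$. At these times we use only test functions of $\theta$.

**The exact filter.** The hidden state is redrawn at each pass. So $Q^\star_{a,b}1$ is constant and, for $\psi=1$, $F$ is a sum of copies of $\ell$. Let $\sigma_s(\theta)$ be the partial gradient of $\ell$, at $(\theta,\dots,\theta)$, in the argument corresponding to $s$. Then Lemma A.1(i)–(ii) holds by the smoothness of $\ell$. Lemma A.2(i) holds with $O(1)$ on the right, because the summands are periodic with zero sum. These are the only inputs needed in Sections A.3–A.5 for functions of $\theta$, so their conclusions hold.

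The partial sums of $\sigma_s$ are now bounded. Summation by parts gives $\mu_t=O(h)$ and $p_w=O(1)$, and hence $\hat\theta_t=O(\lambda^8h)$. In the notation of Lemma B.1, $y=O(\sqrt h)$. It follows that $\tilde r_{w,u}\le C$ on $B_w$, and so
$$r_{w,u}\le C\ \text{ on }B_w,\qquad\kappa_{w,u}\le C .\tag{C.2}$$

**The particle masses.** The weights are bounded above, and the likelihood of a pass is bounded below uniformly over parameter paths. Hence $G_s\le C$, and $r_{s-\tau,s}\ge2c_1$ for some $c_1>0$ when $\tau$ divides $s$. There is no lower bound on $G_s$, so we add to the definition of $\varsigma$ the event

- (c) $\gamma_s(1)<c_1\gamma_{s-\tau}(1)$.

Given $\mathcal F_{s-\tau}$, the ratio $\gamma_s(1)/\gamma_{s-\tau}(1)$ has mean at least $2c_1$, and a particle drawn at time $w$ contributes a martingale increment $O(1/N_w)$. By Azuma's inequality, (c) has probability at most $e^{-cN_\circ s^\beta}$. This also covers the case in which all weights vanish.

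Lemma B.2 then holds as before, with $u=\varsigma$ allowed unless (c) occurs at $\varsigma$. Within a pass, $\gamma_s(1)$ is at most $C$ times its value at the start of the pass. The treatment of early times and of event (a) is unchanged.

**Event (b).** Take $E$ to be the event that $Z_w\in B_w$ for all multiples $w$ of $\tau$ in $(a,u]$. By (C.2) and $G_s\le C$, we have $\varphi_s\le C$ at every time in $(a,u]$, including times inside a pass. Azuma's inequality bounds the probability that the stopped $\mathcal M'$ moves by $c$ by $2e^{-ct^\beta/n}$. This is summable because $\beta>\alpha$ and $\varepsilon$ is small. By Lemma B.2(ii),
$$\mathbb E[\mathcal M''_a;\,\varsigma>a]\le\sum_w\big\{C\pi_w(r_{w,u}\mathbf 1_{B_w^c})+\mathfrak n\big\}=\mathfrak n .$$
So Proposition B.3 holds.

**Conclusion.** For a time $w$ inside a pass that ends at $w'$, and for $|\varphi|\le1$, the Cauchy–Schwarz inequality gives $(\bar Q_{w,T}\varphi)^2\le C\bar Q_{w,w'}(r_{w',T}^2)$. Together with (B.2), Lemma B.2(ii) and (C.2), this gives $\mathbb E\zeta_T(\varphi)^2\le Cn/\underline N$. Equations (B.4) and (B.5) then yield
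$$|\hat\theta^N_T-\hat\theta_T|=O_{\mathbb P}\big(\lambda^K(\underline N^{-1/2}+h)\big).$$
Since $\hat\theta_T=O(\lambda^8h)$, the rate follows. The convergence of $\hat{\mathcal I}_T$ follows as in Section C.2. ∎
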